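\documentclass{article}
\usepackage{amsmath,amssymb,slashed}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Chiral gauge theories with axions and unbroken gauge symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Group valued axions give a chiral gauge theory a manifestly invariant Pauli--Villars regularization, at the cost of breaking the whole gauge group. We show that this cost can be avoided for any subgroup $H$ under which the fermions are anomaly free. For every compact gauge group $G$ and every representation, there is then an axion manifold, fibred over $G/H$ with 8-connected fibres, on which all the fermions are massive. Conversely, 5-connected fibres force all local and global $H$ anomalies to vanish. The regularized action is local and invariant and has finitely many fields. When the cutoff is removed, every axion outside $G/H$ drops out of the fermion integral. For an anomaly free theory this holds in all instanton sectors, no axion survives and no gauge boson mass term is needed.
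\end{abstract}

\section{Introduction}

The chiral anomaly \cite{abj} stands in the way of regularizing a Weyl fermion with massive fields, because a mass term does not respect the chiral symmetry. An anomalous gauge theory can nevertheless make sense if its gauge bosons are massive. This was found in two dimensions \cite{jr}. In four dimensions one usually restores the invariance with scalars and a Wess--Zumino term \cite{fs,pre}.

Mitra \cite{mitra} has given a formulation with no such term in the action. An axion $W$, valued in the gauge group, is inserted in the masses of the regulators. The action is then local and invariant both classically and after regularization. However, all the gauge bosons swallow axions and become massive, whether or not their currents are anomalous. Moreover $W$ is a section of the gauge bundle, so it does not exist in an instanton sector.

We remove both restrictions here by changing the space in which the axion lives. Let $H$ be any closed subgroup of the gauge group $G$ under which the fermions are anomaly free. They may well be chiral under $H$. Theorem 1 provides an axion manifold which, in low dimensions, has the topology of $G/H$ only, and shows that anomaly cancellation is exactly the condition for this. Theorem 2 shows that only the $G/H$ axions remain when the regulators become heavy. The formulation of \cite{mitra} is the case $H=1$. An anomaly free theory is the case $H=G$.

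The closest earlier idea is Wen's \cite{wen}. He observed that the $\mathbf{16}$ of $Spin(10)$ is massive at every point of a sphere $S^9$ of Higgs fields. He conjectured that a four dimensional theory is anomaly free if it can be made massive on a 5-connected coset space. Craig \cite{craigH} has used the same sphere in a lattice Hamiltonian for $SU(5)$. Wen's condition is only a sufficient one; for instance, no coset of $U(1)$ will do for a chiral multiplet. We prove it, and show that it becomes necessary as well once the manifold is not required to be a coset. We know of no earlier proof of this converse.

Anomaly free Weyl determinants have been defined in other ways. The invariant Pauli--Villars scheme of \cite{fsl} uses infinitely many fields and is perturbative. The $\eta$ invariant formula \cite{wy,hw} uses a fifth dimension. Invariant measures for overlap fermions have recently been constructed \cite{craig,yuan}. What is added here is a regulator given by a local four dimensional action with finitely many fields, which covers anomalous and anomaly free theories together.

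\section{Axion manifolds and anomalies}

Let $G$ be a compact Lie group, not necessarily connected. We write all fermions as Weyl fields $\psi$ of one chirality, in a unitary representation $R$ of dimension $r$. We assume $r\ge9$, which can always be arranged by adding gauge singlets.

An \emph{axion manifold} for $R$ is a closed $G$-manifold $X$ with a smooth family of antiunitary operators on $R$ such that
\begin{equation}
J(\Phi)^2=1,\qquad J(g\Phi)=gJ(\Phi)g^{-1},\qquad \Phi\in X .
\label{J}
\end{equation}
The matrix $m(\Phi)$ defined by $v^Tm(\Phi)w=\langle J(\Phi)v,w\rangle$ is symmetric and unitary. Thus (\ref{J}) says that $\psi^T\epsilon\, m(\Phi)\psi$ is an invariant mass term which nowhere degenerates. Any invertible covariant mass matrix can be brought to this form by taking its polar part. Mitra's choice is $X=G$. Recall that a space is $k$-connected if it is nonempty and its homotopy groups $\pi_0,\dots,\pi_k$ are trivial.

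We call $R$ \emph{anomaly free under $H$} if, as in \cite{wy},
\begin{enumerate}
\item[(A1)] $\tr_RT=\tr_RT^3=0$ for every generator $T$ of $H$;
\item[(A2)] $\xi=\frac12(\eta+\dim\ker)$ is an integer for the Dirac operator in the representation $R$, on every closed spin five-manifold with an $H$ gauge field.
\end{enumerate}
The first condition is the vanishing of the anomaly polynomial $I_6=\mathrm{ch}_3-p_1\mathrm{ch}_1/24$. The second excludes global anomalies.

\begin{theorem}
For a closed subgroup $H\subset G$ the following are equivalent.
\begin{enumerate}
\item[(a)] $R$ is anomaly free under $H$.
\item[(b)] $R$ has an axion manifold with an equivariant map $X\to G/H$ whose fibre is 5-connected.
\item[(c)] $R$ has such an axion manifold with 8-connected fibre.
\end{enumerate}
In (c), one manifold $X$, depending only on $G$ and $H$, serves for all $R$ satisfying (a).
\end{theorem}

Clearly (c) implies (b). We now show that (b) implies (a), leaving the remaining implication to Section 4.

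The fibre $Y$ over the identity coset is an axion manifold for $H$. The trivial bundle $Y\times R$ has three invariant connections: $d$, $JdJ$ and their mean. For any two connections, $\omega_1$ and $\omega_5$ will denote the transgression forms of $\mathrm{ch}_1$ and $\mathrm{ch}_3$ along the straight line joining them.

We use equivariant forms in the Cartan model \cite{bgv}. Given an $H$ gauge field and a $Y$ valued axion field, an equivariant form on $Y$ becomes a local gauge invariant form on spacetime: one inserts the field strength for the Lie algebra variable and $D\Phi$ for $d\Phi$. This substitution commutes with the differential. It turns the Chern and transgression forms of the three connections into those of $\nabla$, $J\nabla J$ and their mean, where $\nabla$ is the covariant derivative of the fermions.

\begin{lemma}
If $Y$ is 5-connected, then (A1) holds, and the equivariant forms $\omega_1,\omega_5$ of any two of the three connections are equivariantly exact.
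\end{lemma}

\emph{Proof.} The equivariant form $\mathrm{ch}_k$ of $d$ is a nonzero multiple of $\tr_RT^k$. Conjugating a connection by $J$ multiplies $\mathrm{ch}_k$ by $(-1)^k$. The mean connection commutes with $J$, so its odd Chern forms vanish. Hence $\tr_RT^k$ is equivariantly exact on $Y$ for odd $k$.

Since $Y$ is 5-connected, the map $H^j(BH;\mathbb R)\to H^j_H(Y;\mathbb R)$ is bijective for $j\le5$ and injective for $j=6$. The ring $H^*(BH;\mathbb R)$ consists of the invariant polynomials, so injectivity gives (A1). The forms $\mathrm{ch}_1,\mathrm{ch}_3$ therefore vanish for all three connections, and $\omega_1,\omega_5$ are closed. They are exact because $BH$ has no real cohomology in odd degrees. $\Box$

\medskip
To obtain (A2), take an $H$ gauge field on a closed spin five-manifold $Q$. A $Y$ valued axion field exists on $Q$, since the obstructions lie in $\pi_0(Y),\dots,\pi_4(Y)$. Five dimensional spinors carry an antilinear operator of square $-1$ which commutes with the Hermitian gamma matrices. Its product with $J$ has square $-1$ and anticommutes with the Hermitian Dirac operator of the mean connection. That operator thus has a symmetric spectrum and an even dimensional kernel, so its $\xi$ is an integer. By the Atiyah--Patodi--Singer theorem \cite{aps}, passing from the mean connection to $\nabla$ changes $\xi$, modulo integers, by
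\[
\pm\int_Q\Big(\omega_5-\frac{p_1}{24}\,\omega_1\Big).
\]
This vanishes by Lemma 1, and (a) follows.

The same injectivity argument, in degree $4k+2$, gives a useful bound:
\begin{equation}
\tr_RT^{2k+1}\neq0\ \text{ for some generator of } H\quad\Longrightarrow\quad Y\text{ is not $(4k+1)$-connected}.
\label{bound}
\end{equation}
The hypercharges of a Standard Model family have $\sum q^5=4320$ when normalized to be coprime integers. So the number 8 in Theorem 1 cannot be raised.

\section{Chiral $U(1)$ theory}

For $G=H=U(1)$ the axions can be written down explicitly, provided vectorlike fermions may be added. Suppose the integer charges $q_i$ obey
\begin{equation}
\sum_iq_i=\sum_iq_i^3=\dots=\sum_iq_i^{2k-1}=0 .
\label{sums}
\end{equation}
We claim that $n=2k+1$ complex scalars of unit charge, restricted to the sphere $S^{4k+1}\subset\C^n$, make every fermion massive through linear Yukawa couplings.

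We use the Clifford multiplication of \cite{abs}. On the exterior algebra of $\C^n$ put
\[
c(\Phi)=(\Phi\wedge)+(\Phi\wedge)^\dagger,\qquad c(\Phi)^2=|\Phi|^2 .
\]
Fix an integer $\ell$ and give the $p$-forms the charge $p+\ell$. On the sphere, $c(\Phi)$ is a covariant unitary map from even forms to odd forms. It is therefore a Dirac mass for the multiplet $R_\ell$ made of the even forms and the conjugates of the odd forms.

For any multiplet define $\Delta(t)=\sum_i(t^{q_i}-t^{-q_i})$. Two multiplets with the same $\Delta$ differ only by vectorlike pairs and singlets. As $n$ is odd, $R_\ell$ has
\begin{equation}
\Delta_\ell(t)=t^\ell(1-t)^n-t^{-\ell}(1-t^{-1})^n=(1-t)^n\,(t^\ell+t^{-n-\ell}).
\label{Dl}
\end{equation}
Now (\ref{sums}) says that $\Delta(e^x)=O(x^n)$. Hence $\Delta=(1-t)^n\rho(t)$, where $\rho$ is a Laurent polynomial with integer coefficients. From $\Delta(t^{-1})=-\Delta(t)$ we get $\rho(t)=t^{-n}\rho(t^{-1})$. The reflection $\ell\to-n-\ell$ fixes no integer, so $\Delta$ is an integer combination of the $\Delta_\ell$. A negative coefficient corresponds to the conjugate multiplet. After vectorlike fields are added, $R$ is thus a sum of multiplets $R_\ell$, their conjugates, and a vectorlike part with a constant mass. This proves the claim.

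For $k=0$ there is no condition on the charges, and we recover an ordinary axion $e^{i\varphi}$. For $k=1$ the sphere $S^5$ is 4-connected while the cubic anomaly is unconstrained, as with the charges $(2,-1,-1)$. So the number 5 in Theorem 1 cannot be lowered. For $k=2$ we find that \emph{five scalars of unit charge suffice for every anomaly free $U(1)$ theory}. By (\ref{bound}), the connectivity $4k$ is the best possible when $\sum q_i^{2k+1}\ne0$.

\section{Nonabelian axions}

We now prove that (a) implies (c), for an arbitrary group and without adding fermions. It is enough to find an 8-connected axion manifold $Y$ for $H$. We can then take
\[
X=G\times_HY,\qquad J([g,y])=gJ(y)g^{-1}.
\]

\subsection*{The manifold}

The square matrix $W$ of \cite{mitra} is replaced by a rectangular one. Embed $H$ in $U(N)$ and let $V$ be the manifold of complex $N\times(N+10)$ matrices with $WW^\dagger=1$. It is 20-connected and $H$ acts freely on it from the left. The quotient $B=V/H$ is a closed manifold of dimension at least 20.

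Choose a Morse function $p$ on $B$ which is negative at the critical points of index at most 9 and positive at all the others \cite{milnor}. These properties are open in the $C^2$ topology. By approximation and averaging we may therefore take $p$ to be an $H$ invariant real polynomial in $W,W^\dagger$. Define
\begin{equation}
Y=\{W:\ WW^\dagger=1,\ \ p(W)=0\}.
\label{Y}
\end{equation}

Let $B_-=\{p\le0\}\subset B$, so that $Y/H=\partial B_-$. By Morse theory, $B_-$ has the homotopy type of a finite complex of dimension at most 9. Also, $B$ is obtained from $B_-$ by attaching cells of dimension at least 10, and $B_-$ is obtained from $\partial B_-$ by attaching cells of dimension at least $\dim B-9\geq11$. The maps
\[
\partial B_-\to B_-\to B\to BH
\]
are thus all 9-connected. The homotopy fibre of their composite is $Y$, which is consequently 8-connected.

\subsection*{The mass matrix}

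Let $E\to B_-$ be the bundle associated with $R$. A family (\ref{J}) on $Y$ is the same as a real structure on $E$ over $\partial B_-$. We shall find one over all of $B_-$. The tools are those used by Freed and Hopkins \cite{fh} to describe the anomalies of free fermions. We need three known results, valid for a finite complex $S$.

\begin{enumerate}
\item[(i)] \emph{Bott's sequence} \cite{atiyah}. A class $x\in K^0(S)$ is the complexification of a real class if and only if $o(x)=\mathrm{Re}(\beta^{-1}x)\in KO^2(S)$ vanishes. Here $\beta$ is the Bott element and $\mathrm{Re}$ is realification.
\item[(ii)] \emph{Anderson self-duality of $KO$} \cite{and}. A class in $KO^2(S)$ vanishes if, for every $k$, it pairs to zero with $KO_6(S;\Z/k)$. The pairing takes values in $KO_4(\mathrm{pt};\Z/k)=\Z/k$.
\item[(iii)] \emph{The spin orientation} \cite{abs,abp}. The map from $MSpin$ to the connective theory $ko$ is an isomorphism on homotopy groups up to degree 7. In particular $\Omega_6^{Spin}(S;\Z/k)\to ko_6(S;\Z/k)$ is onto.
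\end{enumerate}

First, every class in $KO_6(B_-;\Z/k)$ comes from spin bordism. Indeed, let $L$ be the cofibre of $ko\to KO$. Since $KO_{-1}=KO_{-2}=KO_{-3}=0$, its highest homotopy group is $\pi_{-4}L=\Z$. As $B_-$ has homotopy dimension at most 9, the Atiyah--Hirzebruch spectral sequence gives
\[
L_6(B_-)=0,\qquad L_5(B_-)=H_9(B_-;\Z).
\]
The latter group has no torsion, being homology in the top dimension. Hence $L_6(B_-;\Z/k)=0$, and $ko_6(B_-;\Z/k)\to KO_6(B_-;\Z/k)$ is onto. The assertion follows from (iii).

Next we evaluate the pairing of $E$ with such a class $z$. It is represented by a $\Z/k$-manifold \cite{freed}. This is a compact spin six-manifold $U$ mapping to $B_-$, whose boundary consists of $k$ copies of a five-manifold $Q$, all mapped in the same way. Choose a metric and an $H$ gauge field on $U$ which are of product form near the boundary and agree on the $k$ copies.

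As recalled in the Appendix, $\Omega_5^{Spin}(BU(r))=0$. So $Q$ bounds a spin manifold $U'$ over which $E$ extends as a unitary bundle, although the $H$ bundle need not extend. Glue $k$ copies of $-U'$ to $U$ to get a closed manifold $\hat U$. With their bundles, $\hat U$ and $U$ define the same element of $\Omega_6^{Spin}(BU(r);\Z/k)$. The pairing of $E$ with the complexification $z_\C$ of $z$ is therefore the reduction modulo $k$ of
\begin{equation}
\mathrm{ind}(\hat U,E)=\int_UI_6-k\int_{U'}I_6 .
\label{ind}
\end{equation}
The first integrand vanishes identically by (A1). The second integral equals $\pm\xi(Q)$ modulo integers \cite{aps}, so it is an integer by (A2). Thus $\langle E,z_\C\rangle=0$ in $\Z/k$.

Realification is a map of $KO$-modules, so
\[
\langle o(E),z\rangle=\mathrm{Re}\big(\beta^{-1}\langle E,z_\C\rangle\big)=0 .
\]
By (ii), $o(E)=0$. By (i), $E\oplus\C^a$ has a real structure for some $a$.

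Finally we remove $\C^a$. The real structures on $\C^r$ form the space $U(r)/O(r)$. The pairs $(O(r+a),O(r))$ and $(U(r+a),U(r))$ are respectively $(r-1)$-connected and $2r$-connected. It follows that the pair
\[
\big(U(r+a)/O(r+a),\ U(r)/O(r)\big)
\]
is $r$-connected. Since $r\ge9$, obstruction theory deforms the real structure over $B_-$ into the sum of one on $E$ and the standard one on $\C^a$. We may take it to be smooth. Restricting it to $\partial B_-$ and pulling back to $Y$ gives $J$. The manifold (\ref{Y}) was chosen without reference to $R$, and Theorem 1 is proved. $\Box$

\section{Gauging the symmetry and decoupling the axions}

Let $X\to G/H$ be as in Theorem 1(b). We work on a flat Euclidean four-torus $\T$, with any spin structure, any principal $G$ bundle $P$ and any smooth gauge field $A$. An axion field $\Phi$ is a section of $P\times_GX$. Its image $\sigma$ is a section of $P/H$. Because the fibre $Y$ is 4-connected, every $\sigma$ has a lift $\Phi$, and any two lifts are joined by a smooth path of lifts. For $H=G$ there is no field $\sigma$, and axion fields exist on every bundle.

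\subsection*{The regularized action}

Put $\nabla_+=\nabla$ and $\nabla_-=J\nabla J$, where $J=J(\Phi)$. Let $\psi$ have $\gamma_5=P_+-P_-=1$. We use $J$ to trade $\bar\psi$ for a spinor of the opposite chirality in the representation $R$, and combine it with $\psi$ into a field $\Psi$. With $C^T=-C$ and $\gamma_\mu^TC=-C\gamma_\mu$, define
\[
\Omega(\Psi,\Psi')=\int\Psi^T\big(C\otimes m(\Phi)\big)\Psi',\qquad
D=\gamma^\mu(\nabla_{+\mu}P_++\nabla_{-\mu}P_-).
\]
The form $\Omega$ is symplectic and $D$ is symmetric with respect to it. The expression $\frac12\Omega(\Psi,D\Psi)=\int\bar\psi\slashed\nabla\psi$ is the Weyl action and contains no axion. The expression $\frac12\Omega(\Psi,\Psi)$ is the axion mass term.

We also add a source $s$. This is a smooth antisymmetric bilinear form of finite rank in $(\psi,\bar\psi)$, independent of $\Phi$. It generates the fermion correlation functions and can lift the zero modes in an instanton sector. It changes $D$ into an $\Omega$-symmetric operator $K$, with $K-D$ smoothing and of finite rank.

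Take $c_j=(-1)^j\binom6j$ for $j=0,\dots,6$, so that $\sum_jc_jj^n=0$ for $n\le5$. The regularized action is
\begin{equation}
\frac12\sum_{j\ \mathrm{even}}\sum_{k=1}^{c_j}\Omega\big(\Psi_{jk},(K+jM)\Psi_{jk}\big)
+\sum_{j\ \mathrm{odd}}\sum_{k=1}^{|c_j|/2}\Omega\big(\chi'_{jk},(K+jM)\chi_{jk}\big).
\label{action}
\end{equation}
The $\Psi$'s anticommute, and $j=0$ is the physical field. The $\chi$'s commute and must come in pairs, which is possible because the negative $c_j$ are even. Apart from the source the action is local. It is manifestly invariant under $G$.

The Gaussian integral has a precise meaning. Let
\[
f(\lambda)=\prod_{j=0}^6(\lambda+jM)^{c_j}=1+O(\lambda^{-6}).
\]
The operator $K$ is a bounded perturbation of an anti-Hermitian Dirac operator. So $\|(K+\mu)^{-1}\|=O(1/\mu)$ for large $\mu>0$, and the resolvents lie in every Schatten class of exponent greater than 4. For large $M$, $f(K)-1$ is a sum of products of at least six resolvents and is of trace class. Each generalized eigenspace of $K$ is symplectic and has even dimension $2n_\lambda$. We define
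\begin{equation}
Z_M[A,\Phi,s]=\prod_\lambda f(\lambda)^{n_\lambda},\qquad Z_M^2=\det f(K).
\label{Z}
\end{equation}
This is continuous in the fields: finitely many eigenvalues can be split off by a spectral projection, and the rest contribute $\exp\frac12\Tr\log f$. It depends only on the spectrum, so it is invariant under all gauge transformations, including large ones.

\begin{theorem}
There is a local gauge invariant counterterm $S_M[A,\Phi]$ such that
\[
Z=\lim_{M\to\infty}e^{-S_M}Z_M
\]
exists, is gauge invariant, and is nonzero exactly when $K$ is invertible. This limit depends on $\Phi$ only through $\sigma$. For $H=G$ it is a functional of $A$ and $s$ alone, on every bundle $P$.
\end{theorem}

\subsection*{Removing the cutoff}

Let $\Phi_u$, $0\le u\le1$, be a path of lifts of $\sigma$. Set $g=J_uJ_0$ and $\theta=(\partial_ug)g^{-1}$. Along the path, $\nabla_+$ is fixed and $\nabla_-$ undergoes the gauge transformation $g$. The kinetic and source terms do not change when written in terms of $\psi,\bar\psi$. Therefore
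\begin{equation}
K_u=(gP_++P_-)\,K_{u=0}\,(P_++g^{-1}P_-),\qquad
\partial_uK=\theta P_+K-K\theta P_- ,
\label{var}
\end{equation}
and likewise for $D$. If $K$ is not invertible, $Z_M$ vanishes along the whole path and there is nothing to prove. Suppose that it is invertible, and put
\[
h(\lambda)=\sum_{j\ge1}\frac{c_j\,jM}{\lambda+jM}=M\partial_M\log f=-\lambda\,\partial_\lambda\log f .
\]
The trace class property permits differentiation and cyclic rearrangement, giving
\begin{equation}
M\partial_M\log Z_M^2=\Tr\,h(K),\qquad
\partial_u\log Z_M^2=-\Tr\,\theta\gamma_5h(K).
\label{der}
\end{equation}

Let $\Gamma$ stand for $1$ or $\theta\gamma_5$. By the resolvent identity, $h(K)-h(D)$ is $O(1/M)$ in trace norm. The odd part of $h(D)$ anticommutes with $\gamma_5$ and drops out of $\Tr\,\Gamma h(D)$. The even part is
\[
\int_0^\infty dt\,M^2w(M^2t)\,e^{tD^2},\qquad w(x)=\sum_{j\ge1}c_jj^2e^{-j^2x}.
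\]
Here $w(x)=O(x^2)$ at the origin and $\int_0^\infty w\,dx=-1$. We insert the heat kernel expansion \cite{vas}
\[
\Tr\,\Gamma e^{tD^2}=t^{-2}b_0(\Gamma)+t^{-1}b_2(\Gamma)+b_4(\Gamma)+O(t),
\]
whose coefficients are local. With $\alpha_0=\int_0^\infty x^{-2}w\,dx$ and $\alpha_2=\int_0^\infty x^{-1}w\,dx$, we find, uniformly in $u$,
\begin{equation}
\Tr\,\Gamma h(K)=\alpha_0M^4b_0(\Gamma)+\alpha_2M^2b_2(\Gamma)-b_4(\Gamma)+O(1/M).
\label{exp}
\end{equation}

Equation (\ref{var}) also gives $\partial_u\Tr\,e^{tD^2}=2t\,\partial_t\Tr\,\theta\gamma_5e^{tD^2}$, and hence
\begin{equation}
\partial_ub_n(1)=(n-4)\,b_n(\theta\gamma_5).
\label{bn}
\end{equation}
Define the local invariant functional
\[
\Lambda_M=\tfrac14\alpha_0M^4b_0(1)+\tfrac12\alpha_2M^2b_2(1)-b_4(1)\log M .
\]
Its $M^2$ term is the induced kinetic term of the axions. Combining (\ref{der})--(\ref{bn}),
\begin{equation}
M\partial_M(\log Z_M^2-\Lambda_M)=O(1/M),\qquad
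\partial_u(\log Z_M^2-\Lambda_M)=b_4(\theta\gamma_5)+O(1/M).
\label{two}
\end{equation}
The first relation shows that $e^{-\Lambda_M/2}Z_M$ has a finite nonzero limit. The second isolates the remaining axion dependence.

\subsection*{Removing the axions}

The coefficient $b_4(\theta\gamma_5)$ is the consistent anomaly. That heavy fermions leave it behind as a Wess--Zumino functional is known from \cite{df}. We use Bardeen's result \cite{bar}, whose heat kernel form is given in \cite{bal}, written as a transgression as in \cite{manes}. It states the following. There are a constant $\kappa$ and a local polynomial functional $\mathcal B(\nabla_+,\nabla_-)$, invariant under common gauge transformations of the two connections, such that
\begin{equation}
\int_0^1du\,b_4(\theta\gamma_5)=\mathcal B\Big|_{u=0}^{u=1}+\kappa\int_{\T\times[0,1]}\omega_5(\nabla_-,\nabla_+).
\label{bardeen}
\end{equation}
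On $\T\times[0,1]$, $\nabla_+$ is pulled back from $\T$, and $\nabla_-$ is the transform by $g$ of the pullback of its initial value. In our case these are $\nabla$ and $J\nabla J$. It remains to show that the last integrand is the derivative of a local invariant four-form.

The field $\sigma$ reduces $P$ to an $H$ bundle. Projecting $A$ onto the Lie algebra of $H$, along an invariant complement, gives an $H$ gauge field. Its covariant derivative $\nabla^H$ is a local covariant function of $A$ and $\sigma$. For any three connections one has the standard identity
\[
\omega_5(\nabla_0,\nabla_2)=\omega_5(\nabla_0,\nabla_1)+\omega_5(\nabla_1,\nabla_2)+d(\text{local invariant four-form}).
\]
Applying it twice,
\[
\omega_5(J\nabla J,\nabla)=\omega_5(J\nabla J,J\nabla^HJ)+\omega_5(J\nabla^HJ,\nabla^H)+\omega_5(\nabla^H,\nabla)+d\tau ,
\]
with $\tau$ local and invariant.

The third term vanishes, because $\sigma$ is independent of $u$ and this five-form is pulled back from the four dimensional torus. The first term is, up to sign, the complex conjugate of the third and vanishes too. The second term comes from an equivariant form on $Y$, which is exact by Lemma 1. It therefore equals $d\nu$ for a local invariant four-form $\nu$. By Stokes' theorem the last integral in (\ref{bardeen}) is the change in $\int_\T(\tau+\nu)$ along the path. Now set
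\begin{equation}
2S_M=\Lambda_M+\mathcal B+\kappa\int_\T(\tau+\nu).
\label{S}
\end{equation}
Equations (\ref{two}) and (\ref{bardeen}) show that the continuous logarithm of $e^{-S_M}Z_M$ changes by $O(1/M)$ between $u=0$ and $u=1$. Any two lifts of $\sigma$ are joined by such a path, so the limit is the same for all of them. Theorem 2 is proved. $\Box$

\medskip
The limit has the correct fermion propagator. If $D$ is invertible, the $j$th regulator multiplies $Z_M^2[s]/Z_M^2[0]$ by a power of $\det(1+(D+jM)^{-1}(K-D))$, which tends to 1. Only the physical factor $\det(1+D^{-1}(K-D))$ remains.

The axions along $Y$ are thus part of the regulator. Any configuration of them may be chosen, and they need neither a kinetic term nor a functional integral. The field $\sigma$ is given the usual term $\frac12F^2|D\sigma|^2$. In a unitary gauge, where $\sigma$ is constant, this is a mass term for the $\dim G/H$ gauge bosons of the coset, and $H$ remains an exact gauge symmetry.

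\section{Discussion}

The axion formulation of chiral gauge theories does not have to break the whole gauge group. Any anomaly free subgroup can be left unbroken, with an action that is still local, manifestly invariant and without an explicit Wess--Zumino term. For example, the Standard Model with baryon number gauged needs one swallowed axion, where a group valued field would supply thirteen. The Standard Model itself needs none, and no right handed neutrino has to be added. The condition on $H$ is sharp in the sense of Theorem 1: if $H$ has a local or global anomaly, the fibre of any axion manifold over $G/H$ has a nontrivial homotopy group in some degree up to five.

Theorem 2 concerns the fermion integral in smooth background fields on flat tori. We have not carried out the integral over gauge fields, and we make no claim about masses generated by their dynamics. For a general nonabelian group, the polynomial $p$ and the matrix $m$ are shown to exist but are not given in closed form, and $Y$ may be much larger than necessary.

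\section*{Appendix}

The group $\Omega_5^{Spin}(BU(r))$ used in Section 4 is easily found. In total degree five, the only nonzero term of the Atiyah--Hirzebruch spectral sequence is $H_4(BU(r);\Z/2)$. The differentials $d_2$ entering and leaving it are dual to $Sq^2$, the first after a reduction modulo 2 which is onto here \cite{teich}. On Chern classes,
\[
Sq^2c_1=c_1^2,\qquad Sq^2c_1^2=0,\qquad Sq^2c_2=c_1c_2+c_3 .
\]
The sequence $H^2\to H^4\to H^6$ is thus exact in the middle, and the group vanishes.

For $H=G$, the manifold (\ref{Y}) and a nondegenerate mass matrix can also be obtained from renormalizable couplings. Approximate $m$ on $Y$ by a polynomial and average it over $G$. A close enough approximation is covariant and still invertible. Regard $W$ as a real multiplet $\phi_1$, and introduce multiplets $\phi_j$ in its tensor powers, up to the larger of the degrees of $m$ and $p$. When $\phi_j=\phi_1^{\otimes j}$, these polynomials become affine covariant functions $\hat m$ and $\hat p$ of the $\phi_j$. The invariant quartic potential
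\[
|WW^\dagger-1|^2+\hat p^{\,2}+\sum_j|\phi_{j+1}-\phi_j\otimes\phi_1|^2
\]
vanishes precisely on a copy of $Y$, and there the Yukawa matrix $\hat m$ is invertible. Every anomaly free theory therefore has a renormalizable Higgs sector whose classical vacuum manifold is 8-connected and carries no massless fermion.

\end{document}
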